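# Satellite renormalizations have small modulus: a short proof by area

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blokh, Levin, Oversteegen and Timorin proved that a satellite renormalization of degree $d^*$ and relative period $s$ has modulus less than $d^*\pi/\ln(4(s+1))$. We give a short proof by comparing the hyperbolic area of a punctured sphere with a neighbourhood of one closed geodesic. It uses no extremal problem, special function or packing argument, and it improves the bound for every $s$.

## 1. The result

Let $f$ be a rational map of degree $d\ge2$. Suppose that $F=f^q:U\to V$ is polynomial-like of degree $d^*\ge 2$, where $U\Subset V$ are Jordan discs, and that its filled Julia set $K$ is connected. The annulus $U\setminus K$ is called a *root annulus*. Moduli are normalized by $\operatorname{mod}\{1<|z|<\rho\}=\frac1{2\pi}\ln\rho$.

The cycle $K,f(K),\dots,f^{q-1}(K)$ is *satellite of relative period* $s\ge2$ if $q=rs$ and there is a repelling cycle of period $r$ such that each of the $q$ sets contains exactly one point of it, and the sets are otherwise pairwise disjoint. The points of this repelling cycle are the *base points*. (In [1] they are also required not to separate the sets. We do not need this.)

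**Theorem.** *For a satellite cycle of relative period $s\ge 2$, the modulus $m=\operatorname{mod}(U\setminus K)$ satisfies*
$$
s\,m\le \exp\frac{d^*\pi}{2m}. \tag{1}
$$
*Consequently*
$$
m<\frac{d^*\pi}{\ln (8s)}<\frac{d^*\pi}{\ln(4(s+1))}. \tag{2}
$$
*Moreover $d^*\le 2^{2d-2}$, and $d^*\le 2^{d-1}$ if $f$ is a polynomial.*

Any member of the cycle can play the role of $K$, so the theorem covers every root annulus of every member.

**Previous work.** The bound $m<d^*\pi/\ln(4(s+1))$, together with the bounds on $d^*$, is the Main Theorem of Blokh, Levin, Oversteegen and Timorin [1]. To my knowledge, theirs is the best previous bound in this generality and the only previous proof. That proof combines:

- the solution of Teichmüller's extremal problem;
- an estimate for the extremal modulus, a function given by elliptic integrals;
- a packing lemma based on the isodiametric inequality;
- a closest-pair argument, applied to critical points of $f^q$ and to pullbacks of the polynomial-like map.

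A bound of a different kind, for polynomials and in terms of periodic cuts, is given in [2].

**What is new.** We replace these four ingredients by a single area computation. The new inequality (1) improves the bound of [1] for every $s$, and by a factor tending to $2$ as $s\to\infty$.

The idea is as follows. Remove $s+2$ periodic points from the sphere, leaving a hyperbolic surface of area $2\pi s$. If $m$ is large, the dynamics supplies short curves that separate all the punctures and all meet one short geodesic. A surface with such curves has small area.

From [1] we keep the idea of marking a base point, one point in each set attached to it, and one further point, and of moving around the cycle at the cost of a factor $d^*$. The count in Section 4 is also theirs. Bounding the length of filling curves by an isoperimetric inequality is a standard device in hyperbolic geometry; see for example [7]. Hyperbolic area has recently been applied to a different modulus estimate, the Kahn–Lyubich Covering Lemma, by Drach [5].

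**Background.** We use the following basic facts; see [3, 4, 6]. Hyperbolic metrics have curvature $-1$.

**(a)** Holomorphic maps do not increase hyperbolic length (Schwarz–Pick). The core curve of an annulus of modulus $m$ has length $\pi/m$.

**(b)** The sphere with $n\ge3$ punctures has hyperbolic area $2\pi(n-2)$ (Gauss–Bonnet), and its punctures are cusps. A Jordan curve with at least two punctures on each side is isotopic to a simple closed geodesic of no greater length.

**(c)** The map $F:U\to V$ has $d^*$ fixed points, counted with multiplicity. Since $K$ is connected, it contains all critical points of $F|_U$. Hence $U'=U\cap F^{-1}(U)$ is a disc, and $F:U'\setminus K\to U\setminus K$ is a covering of annuli of degree $d^*$. In particular $\operatorname{mod}(U'\setminus K)=m/d^*$.

## 2. An area inequality

**Lemma.** *Let $P\subset\widehat{\mathbb C}$ consist of $s+2$ points, and let $X=\widehat{\mathbb C}\setminus P$. Let $N$ be the closed $R$-neighbourhood of a closed geodesic of length $L$ in $X$, where $R>0$. If $N$ separates every two points of $P$, then*
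$$\pi s\le Le^R.$$

*Proof.* Let $u\in\mathbb R/L\mathbb Z$ be arclength along the geodesic, and let $t$ be signed arclength along its perpendiculars. These coordinates give a local isometry from the cylinder with metric $\cosh^2t\,du^2+dt^2$ to $X$. It maps $\{|t|\le R\}$ onto $N$, and $\partial N$ lies in the images of the two circles $t=\pm R$. Hence
$$
\operatorname{area}N\le 2L\sinh R,\qquad \operatorname{length}\partial N\le 2L\cosh R .
$$
The images of the two circles are closed analytic curves. So $\partial N$ consists of finitely many smooth arcs, each with $N$ on one side.

Since $N$ is compact and connected, the components of $\widehat{\mathbb C}\setminus N$ are simply connected. Each contains at most one point of $P$. Thus every component $Q$ of $X\setminus N$ is a disc or a punctured disc around a cusp. Accordingly, it lifts isometrically to the upper half-plane $\mathbb H$ or to the cusp cover $\mathbb H/\mathbb Z$.

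On both surfaces the form $dx/y$ has norm $1$, and its differential is the area form $dx\wedge dy/y^2$. Stokes' theorem therefore gives
$$\operatorname{area}Q\le\operatorname{length}\partial Q .$$
(In the punctured case, cut off the cusp along a horocycle and let its length tend to $0$.) Summing over $Q$, we get
$$
2\pi s=\operatorname{area}X\le \operatorname{area}N+\operatorname{length}\partial N\le 2Le^R. \qquad\blacksquare
$$

## 3. Proof of (1) and (2)

Put $g=f^r$, so that $F=g^s$, and let $\alpha$ be the base point in $K$. Then $g(\alpha)=\alpha$ and
$$
K\cap g^k(K)=\{\alpha\}\qquad(0<k<s). \tag{3}
$$

**The punctures.** The point $\alpha$ is repelling, so it is a simple fixed point of both $g$ and $F|_U$. Each of these maps has at least two fixed points counted with multiplicity. Hence $g$ has a fixed point other than $\alpha$, which we move to $\infty$ by a Möbius conjugacy, and $F|_U$ has a fixed point $z_0\neq\alpha$. Put
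$$z_k=g^k(z_0),\qquad P=\{\alpha,\infty,z_0,\dots,z_{s-1}\},\qquad X=\widehat{\mathbb C}\setminus P.$$

The set $P$ is permuted by $g$ and fixed pointwise by $F$. Every fixed point of $F$ in $U$ lies in $K$; in particular $z_0\in K$. By (3), $K$ contains none of $z_1,\dots,z_{s-1},\infty$. So $z_0$ has exact period $s$ under $g$, the set $P$ has $s+2$ points, and
$$
P\cap U=\{\alpha,z_0\}\subset K. \tag{4}
$$

**The curves.** By (4), the annulus $U\setminus K$ lies in $X$ and separates $\{\alpha,z_0\}$ from the other $s\ge2$ punctures. By (a) and (b), there is a simple closed geodesic $\gamma_0$ in $X$ of length
$$L\le \pi/m,$$
with $\alpha,z_0$ inside it and the other punctures outside.

Now let $0<k<s$. Suppose that $x\in U'$ and $p=g^k(x)\in P$. Then
$$F(x)=g^{s-k}(p)\in P\cap U=\{\alpha,z_0\}.$$
Hence $x\in K$ and $p=F(p)=g^k(F(x))\in\{\alpha,z_k\}$. So $g^k$ maps $U'\setminus K$ into $X$, and on $U'$ it omits every value in $P\setminus\{\alpha,z_k\}$, including $\infty$. It takes the values $\alpha$ and $z_k$ on $K$.

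Let $\gamma_k$ be the image under $g^k$ of the core curve of $U'\setminus K$. By (a) and (c), it is a closed curve in $X$ of length at most $2R$, where
$$R=\frac{d^*\pi}{2m}.$$
By the argument principle, $\gamma_k$ has nonzero winding number about $\alpha$ and $z_k$, and winding number zero about the other points of $P$. Including $\gamma_0$, we have shown that
$$
\gamma_k \text{ separates } \{\alpha,z_k\} \text{ from } P\setminus\{\alpha,z_k\}\qquad(0\le k<s). \tag{5}
$$

**The estimate.** For $k\ne0$, the curve $\gamma_k$ separates $\alpha$ from $z_0$, so it meets the inside of $\gamma_0$. It also separates $z_k$ from $\infty$, so it meets the outside of $\gamma_0$. Hence it meets $\gamma_0$. Being a closed curve of length at most $2R$, it lies in the closed $R$-neighbourhood $N$ of $\gamma_0$.

Since $s\ge2$, (5) shows that any two points of $P$ are separated by some $\gamma_k$, and therefore by $N$. The Lemma gives
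$$\pi s\le \frac{\pi}{m}\,e^R,$$
which is (1).

Finally, $\pi/m\le R$ because $d^*\ge2$, and $R\le e^{R-1}$. Hence
$$\pi s\le Re^R\le e^{2R-1}. \tag{6}$$
So $e^{d^*\pi/m}=e^{2R}\ge e\pi s>8s>4(s+1)$, which is (2). $\blacksquare$

*Remark.* The first inequality in (6) forces $R\ge\ln(\pi s)-\ln\ln(\pi s)$. Thus
$$
m\le\frac{d^*\pi}{2\bigl(\ln(\pi s)-\ln\ln(\pi s)\bigr)},
$$
which is asymptotically half the bound of [1].

## 4. The bounds on $d^*$

Return to the original coordinate, and put $U_i=f^i(U)$ for $0\le i\le q$. Since $F:U\to V$ is proper, so is each map $f:U_i\to U_{i+1}$ with $0\le i<q$. By the Riemann–Hurwitz formula, every $U_i$ is a disc and this map has degree $1+c_i$, where $c_i$ is the number of critical points of $f$ in $U_i$, counted with multiplicity. Therefore
$$d^*=\prod_{i=0}^{q-1}(1+c_i)\le 2^{\,c_0+\dots+c_{q-1}}.$$

A critical point of $f$ in $U_i$, with $i<q$, is the $f^i$-image of a critical point of $F|_U$, so it lies in $f^i(K)$. These $q$ sets meet only at base points, which are repelling and hence not critical. So each critical point is counted for at most one $i$, and $\sum c_i\le 2d-2$.

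If $f$ is a polynomial, the critical point $\infty$ is not counted: being fixed, it would otherwise lie in all $q\ge 2$ of the sets $f^i(K)$. In this case $\sum c_i\le d-1$. This completes the proof of the Theorem. $\blacksquare$
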